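\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}

\title[Separation of variables]{Separation of variables in the determinant and the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Laplace expansion along half of the rows writes the $n\times n$ determinant as a sum of $\binom{n}{\lfloor n/2\rfloor}$ products in two separate sets of variables. We prove that for large $n$ no linear change of the $n^2$ variables gives a shorter expansion with sets of the same sizes, even in the limit. The same holds for the permanent. We also bound the number of terms for sets of unequal sizes and for sets that overlap.
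\end{abstract}
\maketitle

\section{Introduction}

Let $F\in S^dV$ be a complex form and let $V=V_1\oplus V_2$. The \emph{separation rank} of $F$ over this splitting is the least $s$ such that
\begin{equation}\label{eq:sep}
F=G_1H_1+\dots+G_sH_s
\end{equation}
with $G_i\in\Sym V_1$ and $H_i\in\Sym V_2$. For example, a direct sum $G+H=G\cdot1+1\cdot H$ has separation rank at most $2$.

Shafiei asked whether the generic determinant $\det_n$ becomes a direct sum after a linear change of its $n^2$ variables. Buczy\'nska, Buczy\'nski, Kleppe and Teitler \cite{BBKT} showed that for $n>2$ it does not. They proved that the apolar ideal of a direct sum of degree $d$ has a minimal generator of degree $d$, whereas the apolar ideal of $\det_n$ is generated by quadrics \cite{Sha}. The same argument applies to the permanent $\per_n$.

This leaves open how far these forms are from being direct sums. If $V_1$ is spanned by the entries of the first $k$ rows and $V_2$ by the other entries, then the Laplace expansion is an expression \eqref{eq:sep} with $\binom nk$ terms.

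\begin{problem}\label{prob}
Is there a splitting with $\dim V_1=kn$ over which $\det_n$ or $\per_n$ has a shorter expansion than that of Laplace?
\end{problem}

It is not enough to examine partitions of the given variables.

\begin{example}
A product of $n$ general linear forms in $2n$ variables has separation rank $2^n$ over every partition of the variables into two halves. In suitable coordinates it is a monomial, and has separation rank $1$.
\end{example}

Our main result solves Problem~\ref{prob} for large $n$ in the balanced case, where the Laplace expansion is longest.

\begin{thm}\label{thm:main}
Let $n$ be sufficiently large, let $k=\lfloor n/2\rfloor$, and let $F$ be $\det_n$ or $\per_n$. The least separation rank of $F$ over all splittings $V=V_1\oplus V_2$ with $\dim V_1=kn$ is exactly $\binom nk$.
\end{thm}

For the remaining $n$ and $k$ we show that the Laplace expansion is optimal up to a fixed power.

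\begin{thm}\label{thm:unbalanced}
Let $1\le k\le n/2$. Over any splitting with $\dim V_1,\dim V_2\ge kn$, both $\det_n$ and $\per_n$ have separation rank at least $\binom nk^{1/12}$.
\end{thm}

Sums of two forms sharing one variable are considered in \cite{BBKT}, where larger overlaps are proposed for further study. For our two forms, exponentially many terms are needed even if $99\%$ of the variables are shared and the rest are divided equally.

\begin{thm}\label{thm:overlap}
Let $V=V_0\oplus V_1\oplus V_2$ with $\dim V_1,\dim V_2>(k-1)n$. If $\det_n$ or $\per_n$ has an expression \eqref{eq:sep} with $G_i\in\Sym(V_0\oplus V_1)$ and $H_i\in\Sym(V_0\oplus V_2)$, then $s\ge2^k$.
\end{thm}

All three lower bounds also hold for limits of such expressions, with the splitting allowed to vary; see Section~\ref{sect:limits}.

Theorem~\ref{thm:main} has a consequence in algebraic complexity. A \emph{read-once oblivious branching program} in the variables $t_1,\dots,t_N$ is a product $M_1(t_1)\cdots M_N(t_N)$ of matrices of univariate polynomials, in which $M_1$ is a row and $M_N$ is a column. Its \emph{width} is the largest number of columns of an $M_i$.

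\begin{cor}\label{cor:abp}
For large $n$, the least width of such a program for $\det_n$ or $\per_n$, over all linear coordinates $t_1,\dots,t_{n^2}$, lies between $\binom n{\lfloor n/2\rfloor}$ and $2\binom n{\lfloor n/2\rfloor}$.
\end{cor}

Indeed, cutting the product after $n\lfloor n/2\rfloor$ factors gives the lower bound. For the upper bound, read the entries row by row and record the set of columns used so far.

The proofs use the symmetry group of the determinant to degenerate the two subspaces to coordinate subspaces. In the limit they need not be complementary, and the determinant may vanish on their sum. We therefore work with a rank that is defined for any two subspaces and is measured at a general point. For the limit subspaces it can be bounded by counting minors in two Young diagrams. The permanent has too few symmetries for this argument, but it reduces modulo $2$ to the determinant, and our bounds for arbitrary pairs of subspaces hold in every characteristic.

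Two limitations should be stated. The threshold for $n$ in our proof of Theorem~\ref{thm:main} is enormous. Moreover, all the terms of \eqref{eq:sep} must use the same splitting. Thus we do not determine the strength, the tensor rank or the Waring rank of the determinant; see \cite{CZ,HGJ,JCK} for those problems. The second restriction cannot simply be dropped.

\begin{example}
Let $a_1,\dots,a_4$ be the rows of a $4\times4$ matrix and let $\omega$ be a symplectic form on $\C^4$ of Pfaffian $1$. Then
\[
{\det}_4=\omega(a_1,a_2)\omega(a_3,a_4)-\omega(a_1,a_3)\omega(a_2,a_4)+\omega(a_1,a_4)\omega(a_2,a_3).
\]
This has three terms instead of six, and it uses three different splittings. Expansions of this kind are studied by Lampert and Moshkovitz \cite{LMo}, who also show that the Laplace expansion along one row is optimal among sums of products that each have a linear factor.
\end{example}

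\begin{remark}
The term ``separation rank'' is taken from \cite{BM}. Nisan \cite{Nis} used ranks of coefficient matrices to prove exponential lower bounds for the noncommutative determinant and permanent. Raz \cite{Raz} used them, over random partitions of some of the entries, for multilinear formulas. Both work in the original variables. Read-once models in arbitrary linear coordinates have been studied in connection with identity testing \cite{BG,MS,ST}.

The passage to Borel-fixed subspaces is a known technique. It is applied to spaces of nilpotent matrices in \cite{DKK}, and to border rank in \cite{BB,LMi}. The congruence between the permanent and the determinant is classical.
\end{remark}

\begin{notation}
We write $[a]=\{1,\dots,a\}$. The minor of a matrix $u$ with rows $I$ and columns $J$ is $u_{I,J}$, and the empty minor is $1$. The field $\kk$ is algebraically closed, of any characteristic.
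\end{notation}

\subsection{Outline of paper}
We end the Introduction with an elementary statement about the other classical expansion of the determinant. Section~\ref{sect:background} contains background. In Section~\ref{sect:degeneration} we reduce to Young diagrams and prove Theorems~\ref{thm:unbalanced} and~\ref{thm:overlap}. Section~\ref{sect:laplace} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sect:general} we discuss limits, nonlinear coordinates and other fields.

\subsection{The Leibniz formula}

\begin{prop}
In any linear coordinates, $\det_n$ and $\per_n$ have at least $n!$ monomials.
\end{prop}

\begin{proof}
Let $F$ be either form, and let $G$ be a nonzero derivative of $F$, of degree $m\ge1$. Then $G$ is a linear combination of $m\times m$ minors, or of $m\times m$ subpermanents. These have distinct weights under the torus that rescales rows and columns. So one of them is a limit of scalar multiples of torus translates of $G$. Its first derivatives span a space of dimension $m^2$. By semicontinuity, those of $G$ span a space of dimension at least $m^2$.

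Let $\partial_1,\dots,\partial_{n^2}$ be the partial derivatives in the given coordinates. We have shown that at least $m^2$ of them do not annihilate $G$. Hence $\partial_{i_1}\cdots\partial_{i_n}F\ne0$ for at least $(n!)^2$ sequences $(i_1,\dots,i_n)$. Each such sequence determines a monomial of $F$, and each monomial arises from at most $n!$ sequences.
\end{proof}

\section{Background}\label{sect:background}

\subsection{Separation along two subspaces}
Let $F$ be a polynomial function on a finite-dimensional $\kk$-vector space $X$. Let $U,W\subset X$ be any subspaces and let $x\in X$. Choose bases of $U$ and $W$ and expand
\[
F(x+u+w),\qquad u\in U,\ w\in W.
\]
The coefficients form a matrix whose rows are indexed by monomials in $u$ and whose columns are indexed by monomials in $w$. We denote its rank by $\rho_{F,x}(U,W)$. It equals the least number of terms in an expression $F(x+u+w)=\sum G_i(u)H_i(w)$. Put
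\[
\rho_F(U,W)=\max_{x\in X}\rho_{F,x}(U,W).
\]
This is symmetric in $U$ and $W$, and it does not increase when they are replaced by subspaces.

Over $\C$ this is an invariant of the apolar algebra $A_F=\Sym X/F^\perp$, where $X$ acts by differentiation. Namely, $\rho_{F,x}(U,W)$ is the rank of the pairing $(\Theta,\Psi)\mapsto(\Theta\Psi F)(x)$ between the subalgebras of $A_F$ generated by $U$ and by $W$.

\begin{lemma}\label{lem:dual}
Let $X^*=V_0\oplus V_1\oplus V_2$. Suppose that $F=\sum_{i=1}^sG_iH_i$ with $G_i\in\Sym(V_0\oplus V_1)$ and $H_i\in\Sym(V_0\oplus V_2)$. Then $\rho_F(U,W)\le s$ for some subspaces with $\dim U=\dim V_1$ and $\dim W=\dim V_2$.
\end{lemma}

\begin{proof}
Take $U=(V_0\oplus V_2)^\perp$ and $W=(V_0\oplus V_1)^\perp$. Then $F(x+u+w)=\sum G_i(x+u)H_i(x+w)$ for every $x$.
\end{proof}

\subsection{Semicontinuity}

\begin{lemma}\label{lem:closed}
Fix $s$, the dimensions of $U$ and $W$, and a bound on $\deg F$. The triples $(F,U,W)$ with $\rho_F(U,W)\le s$ form a Zariski closed set.
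\end{lemma}

\begin{proof}
Locally on the two Grassmannians there are bases of $U$ and $W$ that vary regularly. For fixed $x$, the entries of the coefficient matrix are then regular functions of $(F,U,W)$. So the condition $\rho_{F,x}(U,W)\le s$ is closed. Intersect these conditions over all $x$.
\end{proof}

\subsection{Young diagrams}
A \emph{diagram} is a subset $\lambda\subset[n]\times[n]$ that contains $[i]\times[j]$ whenever it contains $(i,j)$. We write $|\lambda|$ for its number of cells, $\lambda_i$ for the length of its $i$-th row, and $\lambda^T$ for its transpose. Let $U_\lambda\subset\Mat_n(\kk)$ be the space of matrices that vanish outside $\lambda$.

A pair $(I,J)$ of subsets of $[n]$ of equal size \emph{fits} $\lambda$ if $\lambda$ contains the graph of a bijection $I\to J$. This happens exactly when the minor $u_{I,J}$ is a nonzero polynomial on $U_\lambda$. The nonzero minors are linearly independent, since no two of them share a monomial.

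\subsection{Sampling without replacement}
We use the following form of Hoeffding's inequality \cite[Thms.~1 and~4]{Hoe}.

\begin{lemma}\label{lem:hoeffding}
Let $\Sigma$ be a uniformly random subset of a given size in a set of $N$ elements. Let $A$ be a fixed nonempty proper subset. Put $Z=|\Sigma\cap A|$ and $\nu=\min(|A|,N-|A|)$. For $\Delta>0$,
\[
\Pr(Z\le\mathbb EZ-\Delta)\le\exp(-2\Delta^2/\nu).
\]
\end{lemma}

The usual statement has $|A|$ in place of $\nu$ and bounds either tail. Applying it to the complement of $A$ gives the bound with $N-|A|$.

\section{Degeneration to Young diagrams}\label{sect:degeneration}

From now on $X=\Mat_n(\kk)$. We abbreviate $\rho_{\det_n}(U_\lambda,U_\mu)$ to $\rho(\lambda,\mu)$. Note that
\begin{equation}\label{eq:symmetry}
\rho(\lambda,\mu)=\rho(\mu,\lambda)=\rho(\lambda^T,\mu^T).
\end{equation}

\subsection{Two specializations}

\begin{prop}\label{prop:borel}
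For any subspaces $U,W\subset\Mat_n(\kk)$ there are diagrams $\lambda,\mu$ with $|\lambda|=\dim U$, $|\mu|=\dim W$ and $\rho(\lambda,\mu)\le\rho_{\det_n}(U,W)$.
\end{prop}

\begin{proof}
Let $B$ be the group of invertible upper triangular matrices. The group $B\times B$ acts on $X$ by $x\mapsto gxh^T$, and it preserves $\det_n$ up to scalars. Since we maximize over the base point, it also preserves $\rho_{\det_n}$.

Consider the pairs $(U',W')$ of the same dimensions as $(U,W)$ with $\rho_{\det_n}(U',W')\le\rho_{\det_n}(U,W)$. By Lemma~\ref{lem:closed} they form a nonempty projective algebraic set, which is stable under $B\times B$. A connected solvable group acting on such a set has a fixed point \cite[Thm.~10.4]{Bor}.

The matrix units have distinct weights under the diagonal torus, so every stable subspace is spanned by matrix units. Stability under elementary row and column operations shows that their positions form a diagram.
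\end{proof}

\begin{prop}\label{prop:mod2}
For any subspaces $U,W\subset\Mat_n(\C)$ there are an algebraically closed field $\kk$ of characteristic $2$ and subspaces $\bar U,\bar W\subset\Mat_n(\kk)$, of the same dimensions as $U,W$, such that $\rho_{\det_n}(\bar U,\bar W)\le\rho_{\per_n}(U,W)$.
\end{prop}

\begin{proof}
There is a valuation ring $R$ of $\C$ whose maximal ideal contains $2$ \cite[Thm.~10.2]{Mat}. Its residue field $\kk$ is algebraically closed, because $\C$ is.

Choose a Pl\"ucker coordinate of $U$ of least valuation, and take the basis of $U$ that forms an identity matrix in the corresponding positions. The other entries of the basis vectors are, up to sign, ratios of Pl\"ucker coordinates to the chosen one. So they lie in $R$, and the basis reduces to a basis of a subspace $\bar U$ of the same dimension. Define $\bar W$ in the same way.

Given $\bar x\in\Mat_n(\kk)$, lift it to $x\in\Mat_n(R)$. In the chosen bases, the coefficient matrix of $\per_n(x+u+w)$ has entries in $R$. It reduces to the coefficient matrix of $\det_n(\bar x+\bar u+\bar w)$, and reduction does not increase the rank.
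\end{proof}

By Lemma~\ref{lem:dual} and these two propositions, each lower bound in Theorems~\ref{thm:main}, \ref{thm:unbalanced} and~\ref{thm:overlap} follows from the same bound on $\rho(\lambda,\mu)$, over every $\kk$, for all diagrams with $|\lambda|=\dim V_1$ and $|\mu|=\dim V_2$. We prove the theorems in this form.

\subsection{Counting minors}
For $1\le a\le b\le n$ let
\[
\cP(a,b)=\{(I,J): I\subset[a],\ J\subset[b],\ |I|=|J|\}.
\]
The map
\begin{equation}\label{eq:sigma}
(I,J)\longmapsto\Sigma=([a]\setminus I)\sqcup J
\end{equation}
identifies $\cP(a,b)$ with the set of $a$-element subsets of the disjoint union $[a]\sqcup[b]$. In particular $|\cP(a,b)|=\binom{a+b}a$. Define the \emph{partner} $(I^*,J^*)$ of $(I,J)$ by
\[
I^*=[a]\setminus J,\qquad J^*=([a]\setminus I)\cup(J\setminus[a]).
\]
Both sets have $a-|J\cap[a]|$ elements, and taking partners is an involution of $\cP(a,b)$.

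\begin{prop}\label{prop:count}
The rank $\rho(\lambda,\mu)$ is at least the number of pairs in $\cP(a,b)$ that fit $\lambda$ and whose partners fit $\mu^T$.
\end{prop}

\begin{proof}
Let $x$ be the diagonal matrix with $a$ zeros followed by $n-a$ ones. Restrict $u\in U_\lambda$ to matrices supported in $[a]\times[b]$, and restrict $w\in U_\mu$ to matrices supported in $[b]\times[a]$. Expanding first in the entries of $x$, we obtain
\[
\det(x+u+w)=\sum_{[a]\subset P\subset[b]}(u+w)_{P,P}
=\sum_{[a]\subset P\subset[b]}\ \sum_{\substack{I,J\subset P\\|I|=|J|}}\pm u_{I,J}\,w_{P\setminus I,P\setminus J}.
\]
A term vanishes unless $I\subset[a]$ and $P\setminus J\subset[a]$. The second condition says that $P=[a]\cup J$. Therefore
\[
\det(x+u+w)=\sum_{(I,J)\in\cP(a,b)}\pm u_{I,J}\,w_{J^*,I^*}.
\]
The nonzero terms correspond to the pairs in the statement. Their first factors are linearly independent, and so are their second factors. Hence the rank of this sum is the number of its nonzero terms.
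\end{proof}

\begin{cor}\label{cor:fraction}
Suppose the proportions of pairs in $\cP(a,b)$ that fail to fit $\lambda$ and $\mu^T$ are at most $\varepsilon$ and $\varepsilon'$, respectively. Then
\[
\rho(\lambda,\mu)\ge(1-\varepsilon-\varepsilon')\binom{a+b}a.
\]
In particular, if $(a,b)\in\lambda$ and $(b,a)\in\mu$, then $\rho(\lambda,\mu)\ge\binom{a+b}a$.
\end{cor}

\subsection{Overlapping and unbalanced splittings}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $|\lambda|,|\mu|>(k-1)n$. A diagram that omits $(i,j)$ is covered by $i-1$ rows and $j-1$ columns, so it has at most $(i+j-2)n$ cells. Thus $\lambda$ and $\mu^T$ contain all cells with $i+j=k+1$.

For $I\subset[k]$ put $J=\{k+1-i:i\in I\}$. The $2^k$ pairs $(I,J)$ of this form fit both diagrams, and their partners in $\cP(k,k)$ have the same form. Apply Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
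We may assume that $|\lambda|\ge kn$ and $|\mu|\ge n^2/2$. Put $a=\lceil k/4\rceil$ and $b=\lceil\sqrt{kn}/4\rceil$. If $\lambda$ contained neither $(a,b)$ nor $(b,a)$, we would have
\[
|\lambda|\le2(a-1)n+(b-1)^2<kn.
\]
So by \eqref{eq:symmetry} we may assume that $(a,b)\in\lambda$. Also $(b,b)\in\mu$, since otherwise $\mu$ would omit more than $(3n/4)^2$ cells.

The function $(1+b/a)^a$ is increasing in both $a$ and $b$. Hence Corollary~\ref{cor:fraction} gives
\[
\rho(\lambda,\mu)\ge\binom{a+b}a\ge\Bigl(1+\frac ba\Bigr)^a\ge\bigl(1+\sqrt{n/k}\bigr)^{k/4}.
\]
Finally, $(1+\sqrt{n/k})^3\ge3n/k$ and $(3n/k)^k\ge\binom nk$.
\end{proof}

\section{Optimality of the Laplace expansion}\label{sect:laplace}

Throughout this section $k=\lfloor n/2\rfloor$ and $l=n-k$. The upper bound in Theorem~\ref{thm:main} is the Laplace expansion. The lower bound follows from the next statement.

\begin{thm}\label{thm:diagrams}
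For sufficiently large $n$, if $|\lambda|\ge kn$ and $|\mu|\ge ln$, then $\rho(\lambda,\mu)\ge\binom nk$.
\end{thm}

Rectangles alone do not suffice here, since a diagram that fills half of the square may contain no square of side $0.3n$. We first show that a triangle, with a suitable margin, is almost as good as the rectangle around it.

\subsection{Diagrams containing a triangle}

\begin{lemma}\label{lem:triangle}
Let $1\le a\le b\le\min(2a,n)$. For $i\in[a]$ put
\[
h_i=a+1-i,\qquad z_i=\min(h_i,i-1),\qquad D_i=\lambda_i-\frac ba\,h_i.
\]
Suppose that $D_i\ge1400+z_i/10$ for every $i\in[a]$ with $\lambda_i<b$. Then at most a quarter of the pairs in $\cP(a,b)$ fail to fit $\lambda$.
\end{lemma}

\begin{proof}
Suppose $(I,J)$ does not fit $\lambda$. Then the order-reversing bijection $I\to J$ uses a cell $(i,j)\notin\lambda$. We have $\lambda_i<j\le b$ and
\begin{equation}\label{eq:hall}
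|I\cap\{i,\dots,a\}|=|J\cap[j]|>|J\cap[\lambda_i]|.
\end{equation}
Let $A_i\subset[a]\sqcup[b]$ consist of the last $h_i$ elements of $[a]$ and the first $\lambda_i$ elements of $[b]$. For $\Sigma$ as in \eqref{eq:sigma}, put $Z_i=|\Sigma\cap A_i|$. Then \eqref{eq:hall} gives $Z_i<h_i$.

Now choose $(I,J)$ uniformly at random, and fix $i$ with $\lambda_i<b$. We have
\[
\mathbb EZ_i-h_i=\frac{a(h_i+\lambda_i)}{a+b}-h_i=\frac{aD_i}{a+b}\ge\frac{D_i}3.
\]
The set $A_i$ and its complement are nonempty, of sizes
\[
(1+b/a)h_i+D_i\qquad\text{and}\qquad(1+b/a)(i-1)-D_i.
\]
The smaller of these is at most $3z_i+D_i\le31D_i$. By Lemma~\ref{lem:hoeffding},
\[
\Pr(Z_i<h_i)\le\exp(-2D_i/279)\le\exp(-D_i/140)\le\exp(-10-z_i/1400).
\]
Each value of $z_i$ occurs for at most two rows. So the probability that $(I,J)$ does not fit $\lambda$ is at most
\[
2e^{-10}\sum_{z\ge0}e^{-z/1400}\le2802\,e^{-10}<\frac14.\qedhere
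\]
\end{proof}

\subsection{Wide and tall diagrams}
Fix $M=30000$. Call a diagram \emph{wide} if it contains $(M,k+M)$, and \emph{tall} if it contains $(k+M,M)$. All thresholds on $n$ below are independent of the diagrams and of $\kk$.

\begin{lemma}\label{lem:shapes}
Let $n$ be sufficiently large and let $|\lambda|\ge kn$.
\begin{enumerate}
\item The diagram $\lambda$ is wide or tall.
\item If $\lambda$ is not tall, then $\lambda_{k-7M}\ge3n/4$.
\item If $\lambda$ is wide, then at most a quarter of the pairs in $\cP(k-1400,k+1403)$ fail to fit $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A diagram that is neither wide nor tall has at most $2Mn+(k+M)^2$ cells. For large $n$ this is less than $kn$.

(2) The rows from $k+M$ onwards contain fewer than $Mn$ cells in total. Suppose $\lambda_{k-7M}<3n/4$. Then each of the $8M$ rows $k-7M,\dots,k+M-1$ omits more than $n/4$ cells. This gives the contradiction
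\[
|\lambda|<(k+M-1)n-2Mn+Mn<kn.
\]

(3) We apply Lemma~\ref{lem:triangle} with $a=k-1400$ and $b=k+1403$. For $i\le k$, the diagram omits a rectangle with $n-i+1$ rows and $n-\lambda_i$ columns. Thus $(n-i+1)(n-\lambda_i)\le n(n-k)$, and so
\[
\lambda_i\ge\frac{n(k+1-i)}{n+1-i}\ge(k+1-i)\Bigl(1+\frac{i-1}n\Bigr).
\]
For $i\le a$ we have $k+1-i=h_i+1400$. Since $b-a=2803$, it follows that
\begin{equation}\label{eq:margin}
D_i\ge1400+\frac{h_i(i-1)}n-\frac{2803\,h_i}a.
\end{equation}
As $h_i+(i-1)=a$, the second term on the right is at least $az_i/(2n)$. For large $n$ this is at least $z_i/5$.

Now let $\lambda_i<b$. We claim that $2803\,h_i/a\le z_i/10$. If $z_i=h_i$, this holds as soon as $a\ge28030$. Otherwise $z_i=i-1$. Since $\lambda$ is wide, its first $M$ rows have length at least $b$, so $z_i\ge M$. Hence $2803\,h_i/a\le2803\le z_i/10$. In both cases \eqref{eq:margin} gives $D_i\ge1400+z_i/10$.
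\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:diagrams}]
There are three steps. The first two use only that $|\lambda|,|\mu|\ge kn$, so in them the diagrams may be exchanged.

\emph{Step 1: one diagram is wide and the other is tall.}
Say $\lambda$ and $\mu^T$ are wide. By Lemma~\ref{lem:shapes}(3) and Corollary~\ref{cor:fraction},
\[
\rho(\lambda,\mu)\ge\frac12\binom{2k+3}{k-1400}.
\]
The ratio of the right side to $\binom nk$ tends to $4$ along even $n$ and to $2$ along odd $n$. This settles the case.

Suppose Step~1 does not apply. If one diagram is tall, then the other is not wide. By Lemma~\ref{lem:shapes}(1) the other is then tall, so the first is not wide either. After transposing both diagrams if necessary, we may therefore assume that neither is tall. Put $a=k-7M$. By Lemma~\ref{lem:shapes}(2),
\begin{equation}\label{eq:bulk}
\lambda_a\ge3n/4,\qquad\mu_a\ge3n/4.
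\end{equation}
Fix the constant $L=2^{14M+2}$.

\emph{Step 2: one diagram has at least $k+L$ nonempty rows.}
Say this diagram is $\mu$, and put $b=k+L$. For large $n$ we have $b\le3n/4$, so every pair in $\cP(a,b)$ fits $\lambda$. By Proposition~\ref{prop:count} it suffices to count the pairs that fit $\mu^T$.

The diagram $\mu^T$ contains $[a]\times[a]$ and $\{1\}\times[b]$. Hence $(I,J)$ fits it whenever $1\in I$ and $J$ has exactly one element greater than $a$. The number of these pairs is
\[
(b-a)\sum_r\binom{a-1}r\binom ar=(b-a)\binom{2a-1}a\ge L\binom{2a-1}a.
\]
The largest entry of a row of Pascal's triangle at most doubles from one row to the next. Since $n-(2a-1)\le14M+2$, we get $L\binom{2a-1}a\ge\binom nk$.

\emph{Step 3: both diagrams have fewer than $k+L$ nonempty rows.}
If $\lambda_k\ge l$ and $\mu_l\ge k$, then Corollary~\ref{cor:fraction} gives $\rho(\lambda,\mu)\ge\binom{k+l}k$, as required. So assume that one of these two inequalities fails.

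The rows of $\lambda$ from $k$ onwards contain at least $n$ cells, and at most $L$ of these rows are nonempty. Thus $\lambda_k\ge n/L$. If $\lambda_k<l$, then the rows from $k+1$ onwards contain more than $k$ cells, so $\lambda_{k+1}\ge k/L$. In the same way $\mu_l\ge n/L$, and if $\mu_l<k$, then $\mu_{l+1}\ge k/L$.

Put $r=\lfloor k/L\rfloor$. We have found integers $p,q\in\{k,k+1,k+2\}$ with
\[
p+q=n+1,\qquad\lambda_p\ge r,\qquad\mu_q\ge r.
\]
We need no further information on $|\lambda|$ and $|\mu|$, so we may exchange the diagrams to arrange $p\le q$. Together with \eqref{eq:bulk}, this gives
\[
\lambda\supset([a]\times[q])\cup([p]\times[r]),\qquad
\mu^T\supset([p]\times[a])\cup([r]\times[q]).
\]

Let $(I,J)\in\cP(p,q)$. Each of $I$ and $J$ has at most $7M+2$ elements greater than $a$. If $|J\cap[r]|\ge7M+2$, then $(I,J)$ fits $\lambda$: match the elements of $I\setminus[a]$ to elements of $J\cap[r]$, and match the rest arbitrarily. Likewise, if $|I\cap[r]|\ge7M+2$, then $(I,J)$ fits $\mu^T$.

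For a uniformly random pair, $|J\cap[r]|$ and $|I\cap[r]|$ have expectations $rp/(p+q)$ and $rq/(p+q)$. Both are at least $r/3$, and $r\to\infty$ as $n\to\infty$. Apply Lemma~\ref{lem:hoeffding} to the set $\Sigma$ of \eqref{eq:sigma} and to its complement. It shows that the proportion of pairs that fail to fit either diagram tends to $0$, uniformly in $\lambda$ and $\mu$. By Corollary~\ref{cor:fraction},
\[
\rho(\lambda,\mu)\ge(1-o(1))\binom{n+1}p=(2-o(1))\binom nk.
\]
For large $n$ this exceeds $\binom nk$.
\end{proof}

\section{Generalizations and further questions}\label{sect:general}

\subsection{Limits}\label{sect:limits}
Fix $s$, two dimensions and a bound on the degree. Consider the polynomials $F$ with $\rho_F(U,W)\le s$ for some $U,W$ of these dimensions. By Lemma~\ref{lem:closed} and the completeness of Grassmannians, they form a closed set. Our bounds were proved for all pairs $U,W$. Hence the lower bounds of Theorems~\ref{thm:main}, \ref{thm:unbalanced} and~\ref{thm:overlap} remain true if $\det_n$ or $\per_n$ is only a limit of polynomials of bounded degree of the form \eqref{eq:sep}, each with its own splitting of the given dimensions. The same applies to Corollary~\ref{cor:abp}.

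\subsection{Nonlinear coordinates}
Analytic changes of coordinates at the origin do not help either. Let $\phi$ be a germ of an analytic isomorphism from $(\C^{n^2},0)$ to $(\Mat_n(\C),0)$, and let $F$ be $\det_n$ or $\per_n$. Suppose that
\[
F(\phi(u,w))=\sum_{i=1}^sG_i(u)H_i(w)
\]
for power series $G_i,H_i$ in complementary sets of variables. For $t\ne0$, the series $t^{-n}F(\phi(tu,tw))$ has a coefficient matrix of rank at most $s$. As $t\to0$, it converges coefficientwise to $F\circ d\phi_0$. So $F$ has separation rank at most $s$ over a linear splitting of the same dimensions, and Theorems~\ref{thm:main} and~\ref{thm:unbalanced} apply.

\subsection{Other forms and other base fields}
For the determinant, the proofs of the three theorems are valid over any field, since we may pass to its algebraic closure. The proof of Proposition~\ref{prop:mod2} works with any prime in place of $2$. So over $\C$ the lower bounds hold for every integer form that is congruent to $\det_n$ modulo some prime. In particular, they hold for
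\[
\sum_{\sigma\in S_n}\pm x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}
\]
with any choice of signs. Our argument does not treat the permanent in odd characteristic.

\subsection{The unbalanced case}
We do not know whether the exponent $1/12$ in Theorem~\ref{thm:unbalanced} can be replaced by $1$. By Section~\ref{sect:degeneration}, this would follow from a positive answer to the next question.

\begin{problem}
Let $1\le k<n$, and let $\lambda,\mu$ be diagrams with $|\lambda|+|\mu|=n^2$ and $|\lambda|,|\mu|\ge kn$. Is $\rho(\lambda,\mu)\ge\binom nk$?
\end{problem}

It would also be good to know which splittings attain the minimum in Theorem~\ref{thm:main}.

\end{document}
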